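\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,bm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\be}{\bm{\eta}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\bx}{\bm{\xi}}
\newcommand{\bp}{\bm{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Metastability in the Multi-Species ZRP via a Global Test Function]
{A Short Proof of Metastability in the Supercritical Multi-Species
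Zero-Range Process via a Global Test Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee proved that the condensate of the two-species zero-range
process with parameter $\alpha>1$ moves, on the time scale $N^{1+\alpha}$,
as an explicit Markov chain. We give a short and self-contained proof of
their theorem, valid for any finite number of species. It uses one test
function, given by a closed formula on the whole simplex, and one exact
summation by parts. It needs no partition of unity, no decomposition into
tubes and their boundary layers, no variational principle for capacities,
and no general metastability theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec1}

A metastable system stays for a long time near one of several locally stable
states and passes between them by rare, fast transitions. Such behavior has
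been studied by large deviations \cite{CGOV84} and by potential theory
\cite{BEGK02}. Beltr\'an and Landim \cite{BL10} formulated it as the
convergence of a coarse-grained trace process to a Markov chain, and Landim,
Marcondes and Seo \cite{LMS25} characterized this formulation by resolvent
equations.

The condensing zero-range process is a basic example. With one species, the
motion of the condensate was determined in \cite{BL12} for reversible walks,
and in \cite{Lan14,Seo19} for non-reversible ones, by sharp capacity
estimates. Oh and Rezakhanlou \cite{OR} replaced these estimates by an
analysis of Poisson equations, and the symmetric critical case was treated in
\cite{LMS23,LMS25}. Recently, Kim and Lee \cite{KL26} settled the
supercritical case with two species, combining the resolvent approach with
the $H^1$-approximation method of \cite{KS25}. To our knowledge, theirs is
the only proof for more than one species.

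Most of the work in \cite{KL26} comes from localization. A test function is
built on each tube joining two valleys, truncated near the valleys, and glued
to the others. Each region is then estimated separately, together with its
boundary layers. In this article we show that the localization can be
dropped. Apart from elementary facts on finite Markov chains and weak
convergence, the only outside result that we use is Hoeffding's inequality.

\begin{notation*}
The following conventions are in force throughout.
\begin{itemize}
\item $\mathbb{N}_0:=\{0,1,2,\dots\}$ and $\mathbb{R}_+:=[0,\infty)$.
\item $N$ is assumed large, and $o(\cdot)$ refers to $N\to\infty$.
\item $C$ is a constant that depends only on the fixed parameters and may
change between occurrences. Any further dependence is shown by a subscript.
\item $H_U$ is the hitting time of a set or point $U$.
\item A bold letter denotes a $k$-tuple $\bp=(p_1,\dots,p_k)$ of functions
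on the set of sites. The same letter in light type denotes their sum,
$p:=p_1+\dots+p_k$.
\end{itemize}
\end{notation*}

\subsection{Multi-Species Zero-Range Process}\label{sec1.1}

Fix $\alpha>1$, an integer $k\ge1$, and a finite set $S$ of $\kappa$ sites.
Each species $i\in\{1,\dots,k\}$ has an irreducible random walk on $S$, not
necessarily reversible, with rates $r_i$, generator $L_i$, and stationary
measure $m_i$ normalized by $\max_u m_i(u)=1$. We assume that
\[
S_\star:=\{x\in S: m_i(x)=1\text{ for all }i\}
\qquad\text{satisfies}\qquad \kappa_\star:=|S_\star|\ge2 .
\]
There are $A_i=A_{i,N}$ particles of species $i$, where $\sum_iA_i=N$ and
$A_i/N\to\rho_i>0$. The state space is
\[
\Omega_N:=\Big\{\be\in(\mathbb{N}_0^S)^k:\ \sum_{u\in S}\eta_i(u)=A_i
\text{ for all }i\Big\}.
\]
Thus $\eta(u)$ counts all particles at $u$. Let $\delta^i_u$ be the
configuration with a single particle, of species $i$ and at $u$. Set
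\[
\fa(n):=n^\alpha+\one\{n=0\},\qquad
g_i(\be,u):=\frac{\eta_i(u)}{\eta(u)}\,\frac{\fa(\eta(u))}{\fa(\eta(u)-1)}
\le2^\alpha ,
\]
with $g_i(\be,u):=0$ if $\eta(u)=0$. The zero-range process
$\{\be_N(t)\}_{t\ge0}$ is the irreducible Markov chain on $\Omega_N$ with
generator
\[
\cL_NF(\be):=\sum_{i}\sum_{u,v\in S}g_i(\be,u)\,r_i(u,v)
\big[F(\be-\delta^i_u+\delta^i_v)-F(\be)\big].
\]
We write $\mathbb{P}_{\be}$ and $\mathbb{E}_{\be}$ when it starts from $\be$.

For a configuration $\be$ with any number of particles, put
$\bm m^{\be}:=\prod_{i,u}m_i(u)^{\eta_i(u)}\le1$ and
\begin{equation}\label{eq:nu}
\nu_N(\be):=\frac{N^\alpha}{Z_N}\,\frac{A_1!\cdots A_k!}{N!}\;\bm m^{\be}
\prod_{u\in S}\frac{\eta(u)!}{\fa(\eta(u))\,\eta_1(u)!\cdots\eta_k(u)!},
\end{equation}
where $Z_N$ is determined by $\nu_N(\Omega_N)=1$. On $\Omega_N$ this is the
stationary state, as \eqref{eq:form} below confirms. We denote the inner
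product of $L^2(\Omega_N,\nu_N)$ by $\langle\cdot,\cdot\rangle$.

\subsection{Main Result: Motion of the Condensate}\label{sec1.2}

\subsubsection*{Valleys and Order Process}

Fix any $b\in(0,1)$ and any $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
\gamma c_\star<b\alpha,\qquad\text{where}\quad
c_\star:=-\log\min_i\rho_i-\log\min_{i,u}m_i(u).
\end{equation}
Let $\ell_N:=\lfloor\gamma\log N\rfloor$ and
$\tilde\ell_N:=\lfloor N^b\rfloor$. For $x\in S_\star$, let $\bx^x_N$ be the
configuration with all $N$ particles at $x$, and let
\[
\cE^x_N:=\{\be\in\Omega_N:\eta(x)\ge N-\ell_N\},\qquad
\tilde\cE^x_N:=\{\be\in\Omega_N:\eta(x)\ge N-\tilde\ell_N\}.
\]
Write $\cE_N:=\bigcup_{x\in S_\star}\cE^x_N$ and
$\Delta_N:=\Omega_N\setminus\cE_N$, and let $\Phi_N:\cE_N\to S_\star$ take
the value $x$ on the valley $\cE^x_N$. The \emph{order process} $X_N$
records the current valley, with the clock stopped in $\Delta_N$:
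\begin{gather*}
T_N(t):=\int_0^t\one\{\be_N(s)\in\cE_N\}\,{\rm d}s,\qquad
S_N(t):=\sup\{s\ge0:T_N(s)\le t\},\\
X_N(t):=\Phi_N\big(\be_N(S_N(t))\big).
\end{gather*}

\subsubsection*{Limiting Markov Chain}

For distinct $x,y\in S_\star$, let $\mathfrak h_{i,x,y}$ be the function on
$S$ that equals $1$ at $x$, equals $0$ at $y$, and is $L_i$-harmonic
elsewhere. The capacities of the walks and their weighted harmonic mean are
\begin{equation}\label{eq:cap}
c_i(x,y):=-m_i(x)\,L_i\mathfrak h_{i,x,y}(x)>0,\qquad
c(x,y):=\Big(\sum_i\frac{\rho_i}{c_i(x,y)}\Big)^{-1}.
\end{equation}
Let $\mathbb X$ be the Markov chain on $S_\star$ with jump rates
\[
\fr(x,y):=\frac{c(x,y)}{\Gamma(\alpha)\,\mathcal I_\alpha},
\qquad\text{where}\quad
\Gamma(\alpha):=\sum_{n\ge0}\frac1{\fa(n)},\quad
\mathcal I_\alpha:=\int_0^1s^\alpha(1-s)^\alpha\,{\rm d}s .
\]
Denote its generator by $\fL$, and let $\theta_N:=N^{1+\alpha}$.

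\begin{thm}\label{thm:main}
The following hold for every $x\in S_\star$.
\begin{enumerate}
\item (Local metastability)
\[
\lim_{N\to\infty}\ \inf_{\be\in\cE^x_N}
\mathbb P_{\be}\big[H_{\bx^x_N}<H_{\Omega_N\setminus\tilde\cE^x_N}\big]=1 .
\]
\item (Dynamical transitions) For every sequence of initial configurations
in $\cE^x_N$, the process $\{X_N(\theta_Nt)\}_{t\ge0}$ converges in law, in
the Skorokhod topology, to $\mathbb X$ started from $x$.
\item (Negligibility) For every $T>0$,
\[
\lim_{N\to\infty}\ \sup_{\be\in\cE^x_N}\mathbb E_{\be}
\Big[\int_0^T\one\{\be_N(\theta_Nt)\in\Delta_N\}\,{\rm d}t\Big]=0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The case $k=2$ is the main theorem of Kim and Lee
\cite[Theorem 1.4]{KL26}. They require $\gamma c_0<b\alpha$ for a constant
$c_0\ge-\log(\rho_1\rho_2)-\log\min_{i,u}m_i(u)>c_\star$, so
\eqref{eq:gamma} covers their range of $\gamma$. The extension to $k\ge3$ is
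stated without proof in \cite[Remark 1.7]{KL26}. Their separate static
results for $\alpha\le1$ are not considered here.
\end{rem}

\subsection{Proof Ideas}\label{sec1.3}

\subsubsection*{Reduction to One Particle}

For $\phi,\psi:S\to\mathbb R$, define
\[
D_i(\phi,\psi):=\sum_{u\in S}m_i(u)(-L_i\phi)(u)\,\psi(u).
\]
Since $m_i$ is stationary, this form vanishes when either argument is
constant, and
$D_i(\phi,\phi)=\frac12\sum_{u,v}m_i(u)r_i(u,v)[\phi(u)-\phi(v)]^2$.
Irreducibility therefore gives
\begin{equation}\label{eq:osc}
\max_{u,v}|\phi(u)-\phi(v)|\le C\,D_i(\phi,\phi)^{1/2},
\qquad\text{hence}\qquad
|D_i(\phi,\psi)|\le C\,D_i(\phi,\phi)^{1/2}\|\psi\|_\infty .
\end{equation}

The symbol $\sum_{i,\bz}$ will denote the sum over all species $i$ and all
configurations $\bz$ with $A_i-1$ particles of species $i$ and $A_j$
particles of each species $j\ne i$. For such a pair and
$F:\Omega_N\to\mathbb R$, put $F_{i,\bz}(u):=F(\bz+\delta^i_u)$.
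Formula \eqref{eq:nu} shows that
\begin{equation}\label{eq:remove}
\nu_N(\bz+\delta^i_u)\,g_i(\bz+\delta^i_u,u)=m_i(u)\,\nu_N(\bz).
\end{equation}
Substituting $\be=\bz+\delta^i_u$ in the generator, we obtain
\begin{equation}\label{eq:form}
\langle-\cL_NF,G\rangle=\sum_{i,\bz}\nu_N(\bz)\,D_i(F_{i,\bz},G_{i,\bz}).
\end{equation}
The choice $G=1$ shows that $\nu_N$ is stationary. The choice $G=F$ writes
the Dirichlet form $\cD_N(F):=\langle-\cL_NF,F\rangle$ as a sum of
nonnegative terms.

\subsubsection*{Two Inequalities}

The theorem follows from two estimates that hold for all
$F:\Omega_N\to\mathbb R$. In both, the term $o(1)$ does not depend on $F$.
The first says that a function of small energy is flat on each valley.

\begin{prop}[Flatness]\label{prop:flat}
For each $x\in S_\star$,
\[
\max_{\be\in\cE^x_N}|F(\be)-F(\bx^x_N)|^2\le N^{\gamma c_\star+o(1)}\,\cD_N(F).
\]
\end{prop}

The second identifies the jump rates. For distinct $x,y\in S_\star$, let
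\[
B_{x,y}(\be):=\Big(\frac{\eta(x)}N\Big)^{\alpha}\,\one\{\eta(y)=0\}\in[0,1].
\]

\begin{prop}[Test Function]\label{prop:test}
For each $x\in S_\star$ there are uniformly bounded functions
$\mathbb W_N:\Omega_N\to\mathbb R$ such that
$\mathbb W_N-\mathcal I_\alpha\one_{\cE^x_N}\to0$ uniformly on $\cE_N$, and
\begin{equation}\label{eq:test}
\Big|\,\theta_N\langle-\cL_NF,\mathbb W_N\rangle
-\sum_{y\in S_\star\setminus\{x\}}c(x,y)\,\langle F,B_{x,y}-B_{y,x}\rangle\Big|
\le o(1)\,\big(\theta_N\cD_N(F)\big)^{1/2}.
\end{equation}
\end{prop}

The point of \eqref{eq:test} is that the sum over $y$ carries no large
factor. For bounded $F$, it depends asymptotically only on the values of $F$
in the valleys, where Proposition \ref{prop:flat} applies.

\subsubsection*{Relation to Earlier Work}

The plan of pairing a resolvent solution with an approximate adjoint
equilibrium potential is that of \cite{KL26}; see also
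\cite{OR,LMS23,LMS25,KS25}. The profile $\int s^\alpha(1-s)^\alpha\,{\rm d}s$
comes from \cite{BL12}, and the one-species form of \eqref{eq:form} is in
\cite[Section 4.2]{Seo19}. The gradient that the test function should have
along a transition, including the correction needed for several species, was
found in \cite[Section 4]{KL26}. Our Lemma \ref{lem:exact} is a global
version of the telescoping sum in \cite[Section 5.3]{KL26}, and Proposition
\ref{prop:flat} rests on the path argument of \cite[Lemma 3.2]{KL26}.
Resolvent equations for the trace process appear in
\cite[Section 9.2]{Lan19}.

Our contribution is the global formula \eqref{eq:W}, together with the
observation that it needs no truncation. The trivial bound on its gradient
near the valleys is sufficient as soon as $\alpha>1$. We can then sum
over the whole configuration space, where the main term is computed exactly
and no boundary layers arise.

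\subsubsection*{Organization of the Article}

Section \ref{sec2} collects three estimates on $\nu_N$. Section \ref{sec3}
proves Proposition \ref{prop:flat} and part (1) of Theorem \ref{thm:main}.
Section \ref{sec4} proves Proposition \ref{prop:test}, and Section
\ref{sec5} deduces parts (2) and (3).

\section{Stationary State Estimates}\label{sec2}

Given $n\in\mathbb N_0^S$ with sum $N$, shuffle the $N$ particles uniformly
and deal $n(u)$ of them to each site $u$. Let $Q_n$ be the law of the
resulting element of $\Omega_N$. Then \eqref{eq:nu} reads
\begin{equation}\label{eq:deal}
\nu_N(\be)=\frac1{Z_N}\,\pi(\eta)\,Q_\eta(\be)\,\bm m^{\be}
\quad\text{for }\be\in\Omega_N,\qquad\text{where}\quad
\pi(n):=\frac{N^\alpha}{\prod_u\fa(n(u))}.
\end{equation}
Let $J(\be):=N-\max_u\eta(u)$ be the number of particles outside a most
occupied site, and put $d(\be):=(J(\be)+1)/N\le1$.

\begin{lem}\label{lem:J}
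We have $1\le Z_N\le C$ and $\nu_N(J=j)\le C(j+1)^{-\alpha}$ for all
$j\ge0$. Moreover,
\begin{equation}\label{eq:moment}
\sum_{\be\in\Omega_N}\nu_N(\be)\,d(\be)^\beta\le C_\beta N^{1-\alpha}
\qquad\text{for every}\quad\beta>\alpha-1 .
\end{equation}
\end{lem}

\begin{proof}
For nonempty $U\subset S$ and $j\ge0$,
\begin{equation}\label{eq:conv}
\sum_{n\in\mathbb N_0^U:\ \sum_un(u)=j}\ \prod_{u\in U}\frac1{\fa(n(u))}
\le\frac C{\fa(j)} .
\end{equation}
Indeed, some coordinate is at least $j/\kappa$, so its factor is at most
$\kappa^\alpha/\fa(j)$. This coordinate is determined by the others, and
summing freely over those gives $\Gamma(\alpha)^{|U|-1}$.

For $x\in S_\star$ we have $\nu_N(\bx^x_N)=1/Z_N$, so $Z_N\ge1$. Also
$Z_N\le\sum_n\pi(n)\le C$ by \eqref{eq:deal} and \eqref{eq:conv}. If $z$
maximizes $n$, then $n(z)\ge N/\kappa$, and so
\begin{equation}\label{eq:marg}
\nu_N(\eta=n)\le\pi(n)\le\kappa^\alpha\prod_{u\ne z}\frac1{\fa(n(u))}.
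\end{equation}
Summing over $z$ and applying \eqref{eq:conv} with $U=S\setminus\{z\}$ gives
the bound on $\nu_N(J=j)$. Finally, the sum in \eqref{eq:moment} is at most
$CN^{-\beta}\sum_{j=1}^Nj^{\beta-\alpha}\le C_\beta N^{1-\alpha}$.
\end{proof}

Next, we locate the configurations that matter at order $N^{1-\alpha}$. For
$\epsilon\ge0$, let $K_\epsilon$ be the set of $\bp\in(\mathbb R_+^S)^k$
with $\sum_up(u)=1$ such that
\begin{itemize}
\item[(a)] $p(u)>\epsilon$ for at most two sites $u$;
\item[(b)] $|p_i(u)-\rho_i\,p(u)|\le\epsilon$ for all $i$ and $u$;
\item[(c)] $p_i(u)\le\epsilon$ whenever $m_i(u)<1$.
\end{itemize}
These sets are compact and decrease to $K_0$ as $\epsilon\downarrow0$. A
point of $K_0$ satisfies $p_i=\rho_i\,p$ for all $i$, and $p$ is supported
on at most two sites, which lie in $S_\star$.

\begin{lem}\label{lem:K}
For each $\epsilon>0$, we have
$\nu_N(\be/N\notin K_\epsilon)=o(N^{1-\alpha})$.
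\end{lem}

\begin{proof}
If (a) fails, then two sites besides a most occupied one hold more than
$\epsilon N$ particles each. By \eqref{eq:marg}, this has probability at
most $C(\sum_{j>\epsilon N}j^{-\alpha})^2\le C_\epsilon N^{2-2\alpha}$.

Under $Q_n$, the variable $\eta_i(u)$ is hypergeometric, with at most $N$
draws and mean $n(u)A_i/N$. Hoeffding's inequality for sampling without
replacement \cite[Section 6]{Hoe63} gives
\[
Q_n\big(|\eta_i(u)-n(u)A_i/N|\ge s\big)\le2e^{-2s^2/N}\qquad\text{for }s>0.
\]
Since $A_i/N\to\rho_i$, the $Q_n$-probability that (b) fails is
exponentially small in $N$, uniformly in $n$. If (c) fails, then
$\bm m^{\be}$ is exponentially small. By \eqref{eq:deal} and
$\sum_n\pi(n)\le C$, both events have exponentially small
$\nu_N$-probability.
\end{proof}

\begin{lem}\label{lem:valley}
For distinct $x,y\in S_\star$,
\[
\nu_N(\Delta_N)\to0,\qquad\nu_N(\cE^x_N)\to\frac1{\kappa_\star},\qquad
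\nu_N\big(\cE^x_N\cap\{\eta(y)=0\}\big)\to\frac1{\kappa_\star\Gamma(\alpha)} .
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:J} gives $\nu_N(J>\ell_N/2)\to0$. If $\be\in\Delta_N$ and
$J(\be)\le\ell_N$, then some $z\notin S_\star$ has $\eta_i(z)\ge A_i-\ell_N$
for all $i$, so (c) fails for $\epsilon=\min_i\rho_i/2$. Hence
$\nu_N(\Delta_N)\to0$ by Lemma \ref{lem:K}. The second limit follows because
$\nu_N$ is invariant under permutations of $S_\star$.

For the third, note that $\bm m^{\be}$ involves only the particles dealt to
$S\setminus S_\star$. Its mean under $Q_n$ therefore depends only on the
restriction of $n$ to $S\setminus S_\star$. Condition on $\cE^x_N$ and on
$(\eta(u))_{u\ne x,y}$, and put $s:=\sum_{u\ne x,y}\eta(u)$. By
\eqref{eq:deal}, the conditional probability of $\eta(y)=j$ is proportional
to
\[
\frac1{\fa(j)}\Big(\frac N{N-s-j}\Big)^\alpha=\frac{1+o(1)}{\fa(j)},
\qquad 0\le j\le\ell_N-s .
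\]
Thus the conditional probability of $\eta(y)=0$ tends to $1/\Gamma(\alpha)$,
uniformly on $\{s\le\ell_N/2\}$. The event $\cE^x_N\cap\{s>\ell_N/2\}$ is
negligible, since it is contained in $\{J>\ell_N/2\}$.
\end{proof}

\section{Local Analysis in the Valleys}\label{sec3}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Put $q_N:=(\min_iA_i-\ell_N)/N$, so that $q_N\to\min_i\rho_i$. Let
$\be\in\cE^x_N$. In the definition of $Q_\eta$, deal first the at most
$\ell_N$ particles that go to $S\setminus\{x\}$. Each has any prescribed
species with conditional probability at least $q_N$, so
$Q_\eta(\be)\ge q_N^{\ell_N}$. In addition,
$\pi(\eta)\ge\ell_N^{-\alpha\kappa}$,
$\bm m^{\be}\ge(\min_{i,u}m_i(u))^{\ell_N}$ and $Z_N\le C$. Hence
\[
\min_{\be\in\cE^x_N}\nu_N(\be)\ge N^{-\gamma c_\star-o(1)} .
\]

Now join $\be$ to $\bx^x_N$ by moving the particles outside $x$ to $x$, one
at a time. This takes at most $\ell_N$ steps, each of the form
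$\bz+\delta^i_u\to\bz+\delta^i_x$ with both ends in $\cE^x_N$. Since
$g_i(\cdot,x)\ge q_N$ on $\cE^x_N$, identity \eqref{eq:remove} gives
$\nu_N(\bz)\ge q_N\,\nu_N(\bz+\delta^i_x)$. By \eqref{eq:osc} and
\eqref{eq:form},
\[
|F(\bz+\delta^i_u)-F(\bz+\delta^i_x)|^2\le C\,D_i(F_{i,\bz},F_{i,\bz})
\le\frac{C\,\cD_N(F)}{\nu_N(\bz)}\le N^{\gamma c_\star+o(1)}\,\cD_N(F).
\]
Adding up the steps costs a further factor $\ell_N^2=N^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}-(1)]
Let
$F(\be):=\mathbb P_{\be}[H_{\Omega_N\setminus\tilde\cE^x_N}<H_{\bx^x_N}]$.
This function vanishes at $\bx^x_N$, is harmonic on the rest of
$\tilde\cE^x_N$, and equals $1$ outside $\tilde\cE^x_N$. The product
$F\cdot\cL_NF$ is therefore zero unless $\eta(x)=N-\tilde\ell_N-1$, and it
is bounded because the jump rates are. By Lemma \ref{lem:J},
\[
\cD_N(F)\le C\,\nu_N(J=\tilde\ell_N+1)\le CN^{-b\alpha}.
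\]
Proposition \ref{prop:flat} gives
$\max_{\cE^x_N}F^2\le N^{\gamma c_\star-b\alpha+o(1)}$, which tends to zero
by \eqref{eq:gamma}.
\end{proof}

\section{Construction of a Global Test Function}\label{sec4}

Throughout this section $x\in S_\star$ is fixed, and $y$ ranges over
$S_\star\setminus\{x\}$.

\subsection{Definition of the Test Function}\label{sec4.1}

By \eqref{eq:osc}, the bilinear form $D_i$ is nondegenerate on the
finite-dimensional space of functions on $S$ modulo constants. Hence there
is a unique $h_{i,y}:S\to\mathbb R$ with $h_{i,y}(y)=0$ such that
\begin{equation}\label{eq:h}
D_i(\phi,h_{i,y})=\phi(x)-\phi(y)\qquad\text{for all}\quad\phi:S\to\mathbb R .
\end{equation}
The choice $\phi=\mathfrak h_{i,x,y}$ gives $c_i(x,y)\,h_{i,y}(x)=1$.
Consider the linear function
\[
V_y(\bp):=c(x,y)\sum_{i,u}h_{i,y}(u)\,p_i(u).
\]
The definition \eqref{eq:cap} of $c(x,y)$ says precisely that
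\begin{equation}\label{eq:V}
V_y(\bp)=p(x)\qquad\text{if $\bp\in K_0$ is supported on }\{x,y\}.
\end{equation}

\begin{defn}[Test Function]
On the compact set $\Sigma:=\{\bp\in(\mathbb R_+^S)^k:\sum_up(u)\le1\}$,
define
\begin{equation}\label{eq:W}
W(\bp):=\int_0^{p(x)}s^\alpha(1-s)^\alpha\,{\rm d}s
+\sum_y\big(p(x)p(y)\big)^\alpha\,\big[V_y(\bp)-p(x)\big].
\end{equation}
For $\be\in\Omega_N$, let $\mathbb W_N(\be):=W(\be/N)$.
\end{defn}

Since $\alpha>1$, the function $W$ is continuously differentiable on
$\Sigma$. Writing $\partial_{i,u}:=\partial/\partial p_i(u)$, we have
\begin{equation}\label{eq:grad}
\partial_{i,u}W(\bp)=\sum_yc(x,y)\big(p(x)p(y)\big)^\alpha h_{i,y}(u)+R_{i,u}(\bp),
\end{equation}
with the continuous remainder
\begin{align*}
R_{i,u}(\bp):={}&\one\{u=x\}\,p(x)^\alpha\Big[(1-p(x))^\alpha-\sum_yp(y)^\alpha\Big]\\
&+\sum_y\big[V_y(\bp)-p(x)\big]\,\partial_{i,u}\big[(p(x)p(y))^\alpha\big].
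\end{align*}

This remainder vanishes on $K_0$. Indeed, let $\bp\in K_0$. Either
$p(x)=0$, or a single $y$ carries all of the mass $1-p(x)$, so the first
line is zero. For each $y$ in the second line, either $p(x)p(y)=0$ and the
derivative is zero because $\alpha>1$, or \eqref{eq:V} applies. By
compactness, it follows that
\begin{equation}\label{eq:omega}
\omega(\epsilon):=\max_{i,u}\max_{K_\epsilon}|R_{i,u}|\longrightarrow0
\qquad\text{as}\quad\epsilon\downarrow0 .
\end{equation}

\subsection{Properties of the Test Function}\label{sec4.2}

Guided by \eqref{eq:grad}, we define the error $e_{i,\bz}:S\to\mathbb R$ by
\begin{equation}\label{eq:e}
N\Big[W\Big(\frac{\bz+\delta^i_u}N\Big)-W\Big(\frac{\bz}N\Big)\Big]
=\sum_yc(x,y)\,\frac{\fa(\zeta(x))\,\fa(\zeta(y))}{N^{2\alpha}}\,h_{i,y}(u)
+e_{i,\bz}(u).
\end{equation}

\begin{lem}\label{lem:error}
We have $\sum_{i,\bz}\nu_N(\bz)\,\|e_{i,\bz}\|_\infty^2=o(N^{1-\alpha})$.
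\end{lem}

\begin{proof}
Given $(i,\bz)$, put $\be:=\bz+\delta^i_x\in\Omega_N$. We claim that,
uniformly in $i$, $\bz$ and $u$,
\begin{equation}\label{eq:two}
|e_{i,\bz}(u)|\le|R_{i,u}(\be/N)|+o(1)\qquad\text{and}\qquad
|e_{i,\bz}(u)|\le C\,d(\be)^{\alpha-1}.
\end{equation}
By the mean value theorem, the left-hand side of \eqref{eq:e} equals
$\partial_{i,u}W(\bp)$, where $\bp=(\bz+s\delta^i_u)/N$ for some
$s\in(0,1)$. This point is within $2/N$ of $\be/N$, and
$N^{-2\alpha}\fa(\zeta(x))\fa(\zeta(y))=(p(x)p(y))^\alpha+o(1)$. The first
bound thus follows from \eqref{eq:grad} and the uniform continuity of
$R_{i,u}$.

For the second, write $d=d(\be)$ and let $z$ be a most occupied site of
$\be$. Then $p(z)\ge1-d$. Whether or not $z=x$, this implies
\[
p(x)p(y)\le p(x)(1-p(x))\le d\qquad\text{for all }y .
\]
Differentiating \eqref{eq:W} term by term, we get
$|\partial_{i,u}W(\bp)|\le Cd^{\alpha-1}$. Moreover, one of the sites $x,y$
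differs from $z$ and so holds at most $J(\be)$ particles of $\bz$. Hence
$N^{-2\alpha}\fa(\zeta(x))\fa(\zeta(y))\le d^\alpha$, and \eqref{eq:two} is
proved.

Fix $\epsilon>0$. If $\be/N\in K_\epsilon$, we multiply the first bound to
the power $1/2$ by the second to the power $3/2$. Otherwise we use only
$\|e_{i,\bz}\|_\infty\le C$. This gives
\[
\|e_{i,\bz}\|_\infty^2\le C\,(\omega(\epsilon)+o(1))^{1/2}\,d(\be)^{3(\alpha-1)/2}
+C\,\one\{\be/N\notin K_\epsilon\}.
\]
By \eqref{eq:remove} we have $\nu_N(\bz)\le2^\alpha\nu_N(\be)$, and each
$\be$ arises from at most $k$ pairs $(i,\bz)$. Therefore \eqref{eq:moment}
and Lemma \ref{lem:K} yield
\[
\limsup_{N\to\infty}N^{\alpha-1}\sum_{i,\bz}\nu_N(\bz)\,\|e_{i,\bz}\|_\infty^2
\le C\,\omega(\epsilon)^{1/2},
\]
with $C$ independent of $\epsilon$. We conclude by \eqref{eq:omega}.
\end{proof}

The main term of \eqref{eq:e} can be summed exactly.

\begin{lem}\label{lem:exact}
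For every $F:\Omega_N\to\mathbb R$ and every $y$,
\[
\sum_{i,\bz}\nu_N(\bz)\,\fa(\zeta(x))\,\fa(\zeta(y))
\big[F(\bz+\delta^i_x)-F(\bz+\delta^i_y)\big]
=N^\alpha\,\langle F,B_{x,y}-B_{y,x}\rangle .
\]
\end{lem}

\begin{proof}
In the terms containing $F(\bz+\delta^i_x)$, substitute
$\be=\bz+\delta^i_x$. As $m_i(x)=1$, identity \eqref{eq:remove} becomes
$\nu_N(\bz)=\nu_N(\be)g_i(\be,x)$. Since
$\sum_ig_i(\be,x)\,\fa(\eta(x)-1)=\eta(x)^\alpha$ when $\eta(x)\ge1$, these
terms add up to
\[
\sum_{\be\in\Omega_N}\nu_N(\be)\,F(\be)\,\eta(x)^\alpha\,\fa(\eta(y)).
\]
The same holds with $x$ and $y$ interchanged. Finally,
$\fa(n)=n^\alpha+\one\{n=0\}$ gives
\[
\eta(x)^\alpha\fa(\eta(y))-\eta(y)^\alpha\fa(\eta(x))
=N^\alpha\big(B_{x,y}(\be)-B_{y,x}(\be)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
The function $W$ is bounded. For $\bp=\be/N$ with $\be\in\cE_N$, we have
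$p(x)=\one_{\cE^x_N}(\be)+o(1)$ and $p(x)p(y)=o(1)$ uniformly. By
\eqref{eq:W}, $\mathbb W_N-\mathcal I_\alpha\one_{\cE^x_N}\to0$ uniformly on
$\cE_N$.

Now take $G=\mathbb W_N$ in \eqref{eq:form} and insert \eqref{eq:e}. The
term $W(\bz/N)$ is constant in $u$, so it drops out. By \eqref{eq:h} and
Lemma \ref{lem:exact},
\[
\theta_N\langle-\cL_NF,\mathbb W_N\rangle
=\sum_yc(x,y)\,\langle F,B_{x,y}-B_{y,x}\rangle
+N^\alpha\sum_{i,\bz}\nu_N(\bz)\,D_i(F_{i,\bz},e_{i,\bz}).
\]
By \eqref{eq:osc}, the Cauchy--Schwarz inequality and Lemma
\ref{lem:error}, the absolute value of the last term is at most
\[
CN^\alpha\,\cD_N(F)^{1/2}\,o\big(N^{(1-\alpha)/2}\big)
=o(1)\,\big(\theta_N\cD_N(F)\big)^{1/2}.\qedhere
\]
\end{proof}

\section{Resolvent Analysis of the Trace Process}\label{sec5}

We first combine the two propositions.

\begin{lem}\label{lem:limit}
Suppose that $F_N:\Omega_N\to\mathbb R$ satisfies
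$\sup_N(\|F_N\|_\infty+\|\theta_N\cL_NF_N\|_\infty)<\infty$, and put
$f_N(x):=F_N(\bx^x_N)$. Then, for each $x\in S_\star$,
\[
\max_{\cE^x_N}|F_N-f_N(x)|\to0\qquad\text{and}\qquad
\kappa_\star\,\langle\theta_N\cL_NF_N,\one_{\cE^x_N}\rangle=\fL f_N(x)+o(1).
\]
\end{lem}

\begin{proof}
The hypothesis implies that $\theta_N\cD_N(F_N)$ is bounded. Since
$\gamma c_\star<1+\alpha$, the first claim follows from Proposition
\ref{prop:flat}.

For distinct $x,y\in S_\star$, we have
$B_{x,y}=\one_{\cE^x_N}\one\{\eta(y)=0\}+o(1)$ uniformly on $\cE_N$. The
first claim and Lemma \ref{lem:valley} therefore give
\[
\langle F_N,B_{x,y}\rangle=\frac{f_N(x)}{\kappa_\star\Gamma(\alpha)}+o(1).
\]
Since $\theta_N\cL_NF_N$ and $\mathbb W_N$ are bounded and
$\nu_N(\Delta_N)\to0$, Proposition \ref{prop:test} now yields
\begin{align*}
\mathcal I_\alpha\,\langle\theta_N\cL_NF_N,\one_{\cE^x_N}\rangle
&=\langle\theta_N\cL_NF_N,\mathbb W_N\rangle+o(1)\\
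&=\sum_{y\in S_\star\setminus\{x\}}\frac{c(x,y)}{\kappa_\star\Gamma(\alpha)}
\big[f_N(y)-f_N(x)\big]+o(1).
\end{align*}
This is the second claim.
\end{proof}

At this point one could invoke \cite[Theorem 2.3]{LMS25}. We argue directly
instead, using the resolvent equation of the trace process to compute the
law of each jump.

\begin{proof}[Proof of Theorem \ref{thm:main}-(2)]
Fix $\lambda>0$ and $\mathfrak f:S_\star\to\mathbb R$, and put
$\mathfrak g:=(\lambda-\fL)\mathfrak f$. Consider the linear system
\begin{equation}\label{eq:res}
\lambda\one_{\cE_N}F_N-\theta_N\cL_NF_N
=\sum_{z\in S_\star}\mathfrak g(z)\one_{\cE^z_N}\qquad\text{on}\quad\Omega_N .
\end{equation}
Any solution is harmonic on $\Delta_N$, so it attains its maximum and its
minimum on $\cE_N$. Evaluating \eqref{eq:res} at these two points gives
$\|F_N\|_\infty\le\|\mathfrak g\|_\infty/\lambda$. In particular the
homogeneous system has only the zero solution, so \eqref{eq:res} has exactly
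one solution. By \eqref{eq:res}, $\theta_N\cL_NF_N$ is bounded as well.
Lemmas \ref{lem:limit} and \ref{lem:valley} then give
$\lambda f_N-\mathfrak g=\fL f_N+o(1)$. As $\lambda-\fL$ is invertible,
$f_N\to\mathfrak f$, and hence
\begin{equation}\label{eq:resconv}
\max_{\cE^z_N}|F_N-\mathfrak f(z)|\to0\qquad\text{for all}\quad z\in S_\star .
\end{equation}

Let $\tau_0:=0$ and $Y_j:=\Phi_N(\be_N(\tau_j))$, where $\tau_{j+1}$ is the
first time after $\tau_j$ at which the process is in
$\cE_N\setminus\cE^{Y_j}_N$. These times are finite by irreducibility. The
process $X_N(\theta_N\,\cdot)$ visits $Y_0,Y_1,\dots$ in turn, with holding
times $\sigma_j:=[T_N(\tau_j)-T_N(\tau_{j-1})]/\theta_N$ for $j\ge1$.

Write $\fr(x):=\sum_{y\ne x}\fr(x,y)$. For distinct $x,y\in S_\star$, choose
\[
\mathfrak f:=\one_{\{y\}}+\frac{\fr(x,y)}{\lambda+\fr(x)}\,\one_{\{x\}},
\qquad\text{so that}\qquad\mathfrak g(x)=0 .
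\]
The right-hand side of \eqref{eq:res} then vanishes on
$\cE^x_N\cup\Delta_N$. Starting from $\be\in\cE^x_N$, the process
$e^{-\lambda T_N(t)/\theta_N}F_N(\be_N(t))$ stopped at $\tau_1$ is therefore
a bounded martingale, and
$F_N(\be)=\mathbb E_{\be}[e^{-\lambda\sigma_1}F_N(\be_N(\tau_1))]$. Applying
\eqref{eq:resconv} to both sides, we get
\[
\mathbb E_{\be}\big[e^{-\lambda\sigma_1}\one\{Y_1=y\}\big]\longrightarrow
\frac{\fr(x,y)}{\lambda+\fr(x)}\qquad\text{uniformly in}\quad\be\in\cE^x_N .
\]
The uniformity lets us iterate with the strong Markov property at
$\tau_1,\tau_2,\dots$. For all $\lambda_1,\dots,\lambda_n>0$ and all
$y_0=x,y_1,\dots,y_n$ with $y_j\ne y_{j-1}$, uniformly in $\be\in\cE^x_N$,
\[
\mathbb E_{\be}\Big[\prod_{j=1}^ne^{-\lambda_j\sigma_j}\one\{Y_j=y_j\}\Big]
\longrightarrow\prod_{j=1}^n\frac{\fr(y_{j-1},y_j)}{\lambda_j+\fr(y_{j-1})}.
\]
The limit is the corresponding expectation for $\mathbb X$. By the
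continuity theorem for Laplace transforms, $(\sigma_j,Y_j)_{j\ge1}$
converges in law, in the product topology, to the sequence of holding times
and states of $\mathbb X$.

Finally, consider the map that builds a path from a sequence of states and
of positive holding times with infinite sum. It is continuous into the
Skorokhod space, as one sees by matching the first $n$ jump times with a
piecewise linear time change. The continuous mapping theorem completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}-(3)]
The function
\[
F_N(\be):=\mathbb E_{\be}\Big[\int_0^\infty e^{-t}\,
\one\{\be_N(\theta_Nt)\in\Delta_N\}\,{\rm d}t\Big]\in[0,1]
\]
solves $F_N-\theta_N\cL_NF_N=\one_{\Delta_N}$, so Lemma \ref{lem:limit}
applies to it. By stationarity, its $\nu_N$-mean is $\nu_N(\Delta_N)$. Hence
\[
\max_{\cE^x_N}F_N=\min_{\cE^x_N}F_N+o(1)
\le\frac{\nu_N(\Delta_N)}{\nu_N(\cE^x_N)}+o(1),
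\]
which tends to zero by Lemma \ref{lem:valley}. The expectation in part (3)
is at most $e^TF_N(\be)$.
\end{proof}

\end{document}
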